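\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\UP}{\textsf{UP}}
\newcommand{\Subst}{\textsf{Subst}}
\newcommand{\EC}{\textsf{EC}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\restate}[2]{\par\noindent\textbf{#1.} \emph{#2}\par}

\begin{document}
\title{Classifying Parity Constraints Exactly\\ Is coNP-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
On some sets of parity constraints, unit propagation or equivalence reasoning deduces every literal that Gaussian elimination does. Laitinen, Junttila, and Niemel\"a asked whether these sets can be recognized in polynomial time. This paper shows that they cannot, unless P${}={}$NP. For unit propagation the problem is coNP-complete already when each constraint has at most four variables and each variable occurs at most three times; with two occurrences it is in P. For equivalence reasoning it is coNP-complete already in 3-xor normal form. The hardness survives approximation. It is NP-hard to distinguish the sets on which unit propagation is enough from those on which any fixed depth of lookahead fails, and from those that need exponentially many redundant constraints when no variables may be added. Consequences for erasure decoding and for chordless circuits of binary matroids are also given.
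\end{abstract}

\section{Introduction}

Satisfiability (SAT) solvers work on conjunctive normal form (CNF), a format that suits parity (xor) constraints badly. Solvers meant for cryptanalysis or hardware verification therefore often pass such constraints to a separate propagation engine \cite{Li,Soos,LJN10,LJN11}. In order of strength and cost, the usual engines are unit propagation, equivalence reasoning, and Gaussian elimination. Only the last finds all implied literals on all inputs. On many inputs a weaker engine finds them too, and one would like to know this before the search starts.

Laitinen, Junttila, and Niemel\"a \cite{LJN12} gave two sufficient conditions. Unit propagation is enough for tree-like constraint sets, and equivalence reasoning is enough for cycle-partitionable ones. They noted that the exact recognition problems are in coNP and asked whether they are in P. Later work has concentrated on the size of encodings that make unit propagation complete. These can be polynomial when the treewidth is bounded \cite{LJN13}, but not in general \cite{GK14}.

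In this paper we settle both recognition problems and show that natural relaxations of the first one stay hard. We prove that
(i) deciding whether unit propagation is enough is coNP-complete, even with four variables per constraint and three occurrences per variable, while two occurrences give a polynomial problem;
(ii) it is NP-hard to tell whether unit propagation needs no redundant constraints over the given variables or exponentially many;
(iii) for each fixed $k$, it is NP-hard to tell whether unit propagation is enough or even lookahead of depth $k$ is not; and
(iv) deciding whether equivalence reasoning is enough is coNP-complete, even in the 3-xor normal form of \cite{LJN12}.

The closest earlier result is that propagation completeness \cite{BM} of arbitrary CNF formulas is coNP-complete \cite{Babka}. It does not cover parity constraints, which leave a reduction much less room. A parity constraint propagates in every direction, and every sum of constraints is a further consequence that the engine must handle. A gadget thus creates exponentially many consequences, and all unintended ones must be derivable. Our main construction achieves this by adding nearly every variable that the intended consequences permit, so that all other long consequences break into short ones.

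We rely on the known fact that unit propagation is governed by the chordless circuits of a binary matroid. It was found for graphs and their duals by Yu and Yuster \cite{YY}, and in general in \cite{Nakajima,BBM,Hoch}. The proofs of all lemmas and theorems, including the form of this fact that we need, are collected in the appendix.

\section{Preliminaries}

We identify the truth values with the elements $0,1$ of the field $\F$. An \emph{xor-clause} is an equation $x_1\oplus\dots\oplus x_k\equiv p$ with distinct variables and $p\in\F$. Its \emph{length} is $k$. The \emph{literals} are the xor-clauses of length one, and $\bot$ is the equation $0\equiv1$. Throughout, $\phi$ is a conjunction of xor-clauses and $A$ is a possibly empty conjunction of literals over the variables of $\phi$, the \emph{assumptions}. We say that $\phi$ is in \emph{3-xor normal form} if all its xor-clauses have length three and no two of them share more than one variable.

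We use the deduction systems of \cite{LJN12}. From a literal $x\equiv p$ and an xor-clause $D$, the system \UP{} derives the result of substituting $p$ for $x$ in $D$. The system \Subst{} can also use $x\oplus y\equiv p$ to substitute $y\oplus p$ for $x$ in $D$, where two copies of $y$ cancel.

\begin{definition}[\cite{LJN12}]\label{def}
Let $S$ be a deduction system. A conjunction $\phi$ is \emph{$S$-deducible} if the following hold for all assumptions $A$:
(i) if $\phi\land A$ is unsatisfiable, then $S$ derives $\bot$ from it, and
(ii) otherwise $S$ derives from $\phi\land A$ every literal that $\phi\land A$ implies.
\end{definition}

Both \UP- and \Subst-deducibility are in coNP \cite{LJN12}. For satisfiable $\phi$, condition (i) follows from (ii). Indeed, if the assumptions are added one by one, then the first that destroys satisfiability has its negation implied, and hence derived, from the earlier ones.

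Call a set of variables \emph{stable} if no xor-clause of $\phi$ has exactly one variable outside it. Each \UP-derivable xor-clause is an input xor-clause with some variables replaced by derived values. Hence, if $\phi\land A$ is satisfiable, the variables that \UP{} assigns form the smallest stable set containing the variables of $A$.

\subsection{Parity constraints from sets of vectors}

Let $E$ be a finite set of nonzero vectors over $\F$, and take a variable $x_e$ for each $e\in E$. A subset $D\subseteq E$ is \emph{null} if its vectors sum to zero. The \emph{clause of $D$} is then $\bigoplus_{e\in D}x_e\equiv0$. Every linear functional $\lambda$ gives an assignment $x_e=\lambda(e)$ that satisfies the clauses of all null sets.

A \emph{circuit} is a minimal nonempty null set. A \emph{chord} of a circuit $C$ is a vector of $E\setminus C$ that lies in $\spn C$. A \emph{hole} is a circuit without chords; in particular, every circuit of size three is a hole. We write $\Phi_k(E)$ for the conjunction of the clauses of all circuits with at most $k$ elements. It is satisfiable, and for fixed $k$ it can be computed in polynomial time.

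The next two lemmas reduce deducibility to the holes. For \UP{} they rephrase results of \cite{YY,Nakajima,BBM,Hoch}. In both, $\phi$ is a conjunction of clauses of null subsets of $E$.

\begin{lemma}\label{lem:enough}
Let $S$ be \UP{} or \Subst. Suppose that for every hole $C$ and every $c\in C$, the system $S$ derives a literal on $x_c$ from $\phi$ and any values for the variables of $C\setminus\{c\}$. Then $\phi$ is $S$-deducible.
\end{lemma}

\begin{lemma}\label{lem:needed}
If $\phi$ implies the clause of a hole $C$, then this clause occurs in every \UP-deducible conjunction that has the same variables and models as $\phi$.
\end{lemma}

\section{Unit Propagation}

Our main result shows that the tree-likeness test of \cite{LJN12} has no efficient exact replacement unless P${}={}$NP.

\begin{theorem}\label{thm:up}
\UP-deducibility is coNP-complete, even for satisfiable conjunctions in which every xor-clause has length at most four and every variable occurs in at most three xor-clauses.
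\end{theorem}

By the two lemmas, we need a vector set for which it is hard to decide whether any hole has more than four elements. The edges of a graph will not do, because long induced cycles are easy to find. The problem becomes hard when certain pairs of vertices may not be used together, as with the forbidden pairs of \cite{GMO}. We show that such pairs can be expressed by vectors without creating any new long hole.

\subsection{Hiding a long hole}\label{sec:hide}

Let $G$ be a graph whose vertices are partitioned into \emph{classes} $1,\dots,s$, each of size one or two. A cycle of $G$ is \emph{consistent} if it has at most one vertex in each class. We add an empty class $0$ and put $P=\{0,\dots,s\}$.

Let $W$ be the smallest space $\F^t$ with more than $(s+1)^4$ elements. Choose vectors $\delta_p\in W$ for $p\in P$ so that any five or fewer of them are linearly independent. This can be done greedily, since at most $(s+1)^4$ vectors are sums of at most four earlier ones. We work in the space $U=\F^P\oplus W$, where $u_p$ denotes the $p$th unit vector of $\F^P$. The first vertex $a$ of class $p$ gets the vector $\bar a=u_p$. The second vertex $a'$, if there is one, gets $\bar a'=u_p+\delta_p$. Finally, let
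\begin{align*}
Z&=\{\bar a+\bar b \mid a,b \text{ are non-adjacent vertices in different classes}\},\\
E_G&=(W\setminus\{0\})\;\cup\;\bigl(\{u_p+u_q+g\mid p,q\in P,\ p\ne q,\ g\in W\}\setminus Z\bigr).
\end{align*}
The set $E_G$ has $O(s^6)$ elements and can be built in polynomial time. It represents the lift matroid of a gain graph \cite{Zas}.

A cycle of $G$ through both vertices of class $p$ spans $\delta_p$, which is then a chord. The main point of the following lemma is that the many other circuits of $E_G$ are harmless.

\begin{lemma}\label{lem:holes}
The holes of $E_G$ with at least five elements are exactly the sets
$\{\bar a_1+\bar a_2,\dots,\bar a_{\ell-1}+\bar a_\ell,\bar a_\ell+\bar a_1\}$,
where $a_1\dots a_\ell$ is a consistent induced cycle of $G$ and $\ell\ge5$. Different cycles give different holes, and $\Phi_3(E_G)$ implies the clause of each of these holes.
\end{lemma}

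We reduce from the satisfiability of CNF formulas $\psi$ with at most three literals per clause and at most three occurrences per variable, which is NP-complete \cite{Tovey}. After pure literals are eliminated, each literal occurs at most twice. Adding clauses over fresh variables, we can make the number $m$ of clauses exceed any given constant. In particular $m\ge2$.

The graph $G_\psi$ has, for each clause $j$, a vertex $r_j$ and two cliques $L_j^1$ and $L_j^2$. Each literal occurrence $o$ in clause $j$ gives two adjacent vertices $o^1\in L_j^1$ and $o^2\in L_j^2$. We join $r_j$ to all of $L_j^1$, and $r_{j+1}$ to all of $L_j^2$, with indices modulo $m$. There are no other edges. Number the positive occurrences of each variable, and likewise its negative ones. If $o$ is its $i$th positive occurrence and $n$ is its $j$th negative one, then $\{o^j,n^i\}$ is a class. These pairs are disjoint. All remaining vertices form classes by themselves.

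\begin{lemma}\label{lem:graph}
The induced cycles of $G_\psi$ of length at least five are exactly the cycles $r_1o_1^1o_1^2r_2\dots r_mo_m^1o_m^2$, where $o_j$ is an occurrence in clause $j$. Such a cycle is consistent if and only if no two of the $o_j$ are complementary.
\end{lemma}

Write $E_\psi$ for $E_{G_\psi}$. By the two lemmas, $E_\psi$ has a hole with more than four elements exactly when $\psi$ is satisfiable. Theorem~\ref{thm:up} follows by taking $\Phi_4(E_\psi)$ and splitting its variables into copies.

The result has three further readings.
\begin{itemize}
\item Propagation completeness is coNP-complete even for the direct 4-CNF translations of systems of parity constraints. Satisfiability and entailment are in P for these formulas.
\item The peeling decoder of a binary linear code is \UP{} applied to its parity checks. It is therefore coNP-complete to decide whether this decoder recovers every recoverable bit for every erasure pattern, even for row weight at most four and column weight at most three.
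\item It is NP-complete to decide whether a binary matroid, given by a matrix, has a chordless circuit with more than four elements. A set of circuits of a simple binary matroid is a tropical basis exactly when it contains all chordless ones \cite{Nakajima,Hoch}, so recognizing tropical bases is coNP-complete too.
\end{itemize}

\subsection{Variables with two occurrences}

The bound of three occurrences in Theorem~\ref{thm:up} is best possible unless P${}={}$NP. Suppose that each variable occurs in at most two xor-clauses of $\phi$. Let $H_\phi$ be the multigraph whose vertices are the xor-clauses and an extra vertex $\infty$. Each variable is an edge, which joins its two xor-clauses, or its only xor-clause and $\infty$. We also put a loop at $\infty$ and count it as a cycle.

\begin{theorem}\label{thm:two}
A satisfiable conjunction $\phi$ with at most two occurrences per variable is \UP-deducible if and only if no component of $H_\phi$ has two vertex-disjoint cycles. With at most two occurrences per variable, \UP-deducibility is in P.
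\end{theorem}

\begin{example}
If $\phi$ is tree-like, then every cycle of $H_\phi$ passes through $\infty$. If $H_\phi$ consists of $K_4$ and the looped vertex $\infty$, then $\phi$ is not tree-like, but it is still \UP-deducible when satisfiable. This explains the four-clause example in \cite{LJN12}.
\end{example}

\subsection{Adding redundant xor-clauses}

A \emph{completion} of $\phi$ is a \UP-deducible conjunction with the same variables and models as $\phi$. It is known that all completions can be exponentially large \cite{LJN12}. We show that it is hard to tell this extreme from the opposite one.

\begin{theorem}\label{thm:gap}
For some constant $\gamma>0$, it is NP-hard to distinguish the following cases for a conjunction $\phi$ with $n$ variables and xor-clauses of length at most four:
(a) $\phi$ is \UP-deducible, and
(b) every completion of $\phi$ has at least $2^{\gamma n^{1/6}}$ xor-clauses.
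Unless P${}={}$NP, a completion with the fewest xor-clauses cannot be computed in time polynomial in the combined size of input and output.
\end{theorem}

\subsection{Unit propagation with lookahead}

One might hope for a test with slack. Such a test would accept all \UP-deducible conjunctions, and would promise only that a somewhat stronger engine is enough for the accepted ones. We consider the usual lookahead hierarchy (see \cite{GKslur}). Let $\UP_0=\UP$. The system $\UP_{k+1}$ derives $D$ from $\phi\land A$ if there are literals $l_1,\dots,l_s$ such that
\begin{itemize}
\item $\UP_k$ derives $\bot$ from $\phi\land A\land l_1\land\dots\land l_{t-1}\land\neg l_t$ for each $t\le s$, and
\item \UP{} derives $D$ from $\phi\land A\land l_1\land\dots\land l_s$.
\end{itemize}
Thus $\UP_1$ is failed literal probing.

\begin{theorem}\label{thm:look}
For every fixed $k\ge1$, it is NP-hard to distinguish \UP-deducible conjunctions from conjunctions that are not $\UP_k$-deducible. This holds even for satisfiable conjunctions with xor-clauses of length at most $3k+3$.
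\end{theorem}

Deducibility is therefore coNP-hard for every sound system whose strength lies between \UP{} and some $\UP_k$. The proof connects $k+1$ copies of $E_\psi$ in series. One guess can dispose of only one copy, and nothing passes between the copies while one of them is left.

\section{Equivalence Reasoning}

For equivalence reasoning, graphs already give hard instances. Identify each edge $uv$ of a simple graph $\Gamma$ with the sum of the unit vectors of $u$ and $v$, and let $E(\Gamma)$ be the set of these vectors. Its circuits are the cycles of $\Gamma$, and its holes are the induced cycles. The conjunction $\Delta(\Gamma)=\Phi_3(E(\Gamma))$ has one xor-clause per triangle. It is in 3-xor normal form, as two triangles share at most one edge.

A \emph{hub} of a cycle is a vertex outside it that is adjacent to all its vertices. The edges from a hub to the cycle are the inner variables of an xor-cycle in the sense of \cite{LJN12}.

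\begin{lemma}\label{lem:hub}
(a) If every induced cycle of $\Gamma$ of length at least four has a hub, then $\Delta(\Gamma)$ is \Subst-deducible.
(b) If such a cycle has no hub and $\Delta(\Gamma)$ implies its clause, then $\Delta(\Gamma)$ is not \Subst-deducible.
\end{lemma}

\begin{example}
Let $\Gamma$ be a cycle of length four together with a hub. The four triangle clauses sum to the clause of the rim. So $\Delta(\Gamma)$ is not \UP-deducible by Lemma~\ref{lem:needed}, but it is \Subst-deducible by Lemma~\ref{lem:hub}.
\end{example}

\subsection{Detecting when equivalence reasoning is enough}

Finding an induced cycle through prescribed vertices is NP-hard \cite{Bienstock}. We use a simple variant of this fact, and we give a hub to every induced cycle that misses a prescribed vertex.

Let $\psi$ be a CNF formula with $m\ge4$ nonempty clauses. For each clause $j$, the graph $\Gamma_\psi$ has vertices $r_j$ and $h_j$, and a clique $L_j$ with one vertex for each literal occurrence in the clause. We join $r_j$ and $r_{j+1}$ to all of $L_j$, with indices modulo $m$. We also join any two complementary occurrences. Finally, we join $h_j$ to all other vertices except $r_j$. An induced cycle of length at least four without a hub then amounts to a satisfying choice of literals.

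\begin{theorem}\label{thm:subst}
\Subst-deducibility is coNP-complete, even for satisfiable conjunctions in 3-xor normal form.
\end{theorem}

On xor-clauses of length at most three, the system \EC{} derives the same literals as \Subst{} \cite{LJN11}. Hence \EC-deducibility is coNP-complete as well.

\section{Conclusions}

We have shown that both exact classification problems of \cite{LJN12} are coNP-complete. For unit propagation, the difficulty remains when a test may fall back on any fixed depth of lookahead, or when it need only detect the cases in which all completions are exponential. Unless P${}={}$NP, efficient sufficient conditions such as tree-likeness and cycle-partitionability must therefore miss some instances. These are worst-case results, and they do not conflict with the accuracy that those conditions have shown on benchmarks.

One restricted case is not settled here. Our reduction for unit propagation needs xor-clauses of length four, and we do not know the complexity of \UP-deducibility when all have length three. That case includes the recognition of chordal binary matroids, those in which every hole has three elements.

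\appendix
\section{Proofs}

We use the following facts about a circuit $C$. Its proper subsets are linearly independent. If $f$ is a chord of $C$, then $C$ splits into disjoint sets $C_1$ and $C_2$ that both sum to $f$. Each has at least two elements, because $f\ne0$ and $f\notin C$. Hence $C_1\cup\{f\}$ and $C_2\cup\{f\}$ are circuits smaller than $C$. We often identify a vector $e$ with its variable $x_e$.

\subsection{Proof of Lemma~\ref{lem:enough}}
\restate{Lemma~\ref{lem:enough}}{If $S$ derives the value of any element of a hole from the values of the others, then $\phi$ is $S$-deducible.}
\begin{proof}
As $\phi$ is satisfiable, it suffices to check condition (ii) of Definition~\ref{def}. Let $\phi\land A$ be satisfiable, and let $K\subseteq E$ be the set of variables on which $S$ derives a literal. It contains the variables of $A$.

If $e\notin\spn K$, take a linear functional that vanishes on $K$ and has value $1$ on $e$. Adding it to a model of $\phi\land A$ gives another model with $x_e$ flipped, so no literal on $x_e$ is implied. As $S$ is sound, it remains to show that $E\cap\spn K=K$.

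If this fails, some circuit has exactly one element outside $K$. Take a smallest such circuit $C$, and let $c$ be that element. By the hypothesis $C$ is not a hole, so it has a chord $f$. Split $C$ into $C_1$ and $C_2$ as above, with $c\in C_2$. If $f\notin K$, then $C_1\cup\{f\}$ has exactly one element outside $K$. If $f\in K$, then $C_2\cup\{f\}$ has. Both contradict the choice of $C$.\qed
\end{proof}

\subsection{Proof of Lemma~\ref{lem:needed}}
\restate{Lemma~\ref{lem:needed}}{If $\phi$ implies the clause of a hole $C$, then every completion $\phi'$ of $\phi$ contains this clause.}
\begin{proof}
Each xor-clause of $\phi'$ is satisfied by all linear functionals, so it is the clause of a null set. Fix $c\in C$ and assume the value $0$ for all variables of $X=C\setminus\{c\}$. These assumptions are consistent with $\phi'$ and imply $x_c\equiv0$. As $\phi'$ is \UP-deducible, $X$ is not stable. So $\phi'$ contains the clause of a null set $D$ with $D\setminus X=\{f\}$ for some $f$. Then $f\in\spn C$. Since $C$ has no chord, $f=c$. Thus $D$ is a nonempty null subset of $C$, and $D=C$.\qed
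\end{proof}

\subsection{Proof of Lemma~\ref{lem:holes}}
\restate{Lemma~\ref{lem:holes}}{The holes of $E_G$ of size at least five correspond bijectively to the consistent induced cycles of $G$ of length at least five, and $\Phi_3(E_G)$ implies their clauses.}
\begin{proof}
We start with two properties of $E_G$.
\begin{itemize}
\item[(E1)] If $p\ne q$, $g\in W$, and $u_p+u_q+g\notin E_G$, then $p,q\ne0$ and $g\in\spn\{\delta_p,\delta_q\}$.
\item[(E2)] If $a$ and $b$ lie in different classes, then $\bar a+\bar b$ determines $\{a,b\}$, and $\bar a+\bar b\in E_G$ if and only if $a$ and $b$ are adjacent.
\end{itemize}
Property (E1) is immediate from the definition of $Z$. For (E2), the $\F^P$-part of $\bar a+\bar b$ determines the two classes $p$ and $q$. The $W$-part then determines the two vertices, as $\delta_p$ and $\delta_q$ are independent. So $\bar a+\bar b\in Z$ exactly when $a$ and $b$ are non-adjacent.

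\smallskip\noindent\emph{From cycles to holes.}
Let $a_1\dots a_\ell$ be a consistent induced cycle, and let $C=\{\bar a_i+\bar a_{i+1}\}_i$, with indices modulo $\ell$. By (E2), $C\subseteq E_G$ and $C$ determines the cycle. The $\bar a_i$ have distinct unit vectors as their $\F^P$-parts. Hence $C$ is a circuit, and $\spn C$ consists of the sums of an even number of the $\bar a_i$. The $\F^P$-part of a vector of $E_G$ has at most two ones. So a vector of $E_G\cap\spn C$ has the form $\bar a_i+\bar a_j$, and by (E2) the indices $i$ and $j$ are consecutive. Thus $C$ is a hole. By (E1), the triples
\begin{equation}\label{eq:fan}
\{u_0+\bar a_i,\ u_0+\bar a_{i+1},\ \bar a_i+\bar a_{i+1}\}
\end{equation}
are circuits of $E_G$. Their clauses sum to the clause of $C$.

\smallskip\noindent\emph{From holes to cycles.}
Let $C$ be a hole with $|C|\ge5$, and put $W_0=W\cap\spn C$. All nonzero vectors of $W_0$ belong to $E_G$, and hence to $C$. If $\dim W_0\ge2$, then $C$ contains a null triple, which is impossible. So $W_0=\{0,w\}$, where possibly $w=0$.

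View each vector $u_p+u_q+g$ of $C\setminus W$ as an edge $pq$ of a multigraph on $P$. As $C$ is null, all degrees are even. So the multigraph contains a cycle $Q$, possibly of length two, and the sum of $Q$ lies in $W_0$. If $w=0$, then $Q$ is null and $C=Q$. If $w\ne0$, then $Q$ is a proper subset of $C$, so its sum is $w$ and $C=Q\cup\{w\}$. Let $p_0,\dots,p_{\ell-1}$ be the distinct vertices of $Q$ in cyclic order.

\smallskip\noindent\emph{Case I: $w\ne0$.}
Here $\ell\ge4$. The first two edges of $Q$ sum to a vector $u_{p_0}+u_{p_2}+g$. This vector and $u_{p_0}+u_{p_2}+g+w$ both lie in $\spn C$. Neither lies in $C$, since $p_0p_2$ is not an edge of $Q$. So neither lies in $E_G$, and (E1) gives $w\in\spn\{\delta_{p_0},\delta_{p_2}\}$. In the same way $w\in\spn\{\delta_{p_1},\delta_{p_3}\}$. These four vectors are independent, so $w=0$, a contradiction.

\smallskip\noindent\emph{Case II: $w=0$.}
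Here $\ell\ge5$. As $Q$ is null, we can choose $y_i\in u_{p_i}+W$ such that $C=\{y_i+y_{i+1}\}_i$, with indices modulo $\ell$. Call two distinct indices \emph{far} if they are not consecutive. For far $i$ and $j$, the vector $y_i+y_j$ lies in $\spn C\setminus C$, so it lies in $Z$. Thus
\begin{equation}\label{eq:far}
y_i+y_j=\bar a_{ij}+\bar a_{ji}
\end{equation}
for a vertex $a_{ij}$ of class $p_i$ and a vertex $a_{ji}$ of class $p_j$.

We claim that $a_{ij}$ does not depend on $j$. By symmetry let $i=0$. The indices far from $0$ are $2,\dots,\ell-2$, so it suffices to show that $a_{0,j}=a_{0,j+1}$ for $2\le j\le\ell-3$. The five indices
\[0,\quad j,\quad j+2,\quad j-1,\quad j+1\]
are distinct. Because $\ell\ge5$, each is far from the next, and the last is far from the first. Add equation~\eqref{eq:far} over these five pairs. The left side becomes zero. On the right side, each of the five indices $t$ contributes the vectors of two vertices of class $p_t$. They sum to $0$ if the vertices are equal, and to $\delta_{p_t}$ otherwise. The five vectors $\delta_{p_t}$ are independent, so all contributions are zero. For $t=0$ this proves the claim.

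Write $a_i$ for the common value of the $a_{ij}$. By~\eqref{eq:far}, $y_i+\bar a_i=y_j+\bar a_j$ whenever $i$ and $j$ are far. Both $i$ and $i+1$ are far from $i+3$, so this holds for all $i$ and $j$. Therefore $y_i+y_j=\bar a_i+\bar a_j$ for all $i$ and $j$. This vector is in $E_G$ for consecutive indices and in $Z$ for far ones. By (E2), $a_0\dots a_{\ell-1}$ is an induced cycle of $G$. It is consistent, since the $p_i$ are distinct, and its hole is $C$.\qed
\end{proof}

\subsection{Proof of Lemma~\ref{lem:graph}}
\restate{Lemma~\ref{lem:graph}}{The induced cycles of $G_\psi$ of length at least five are the cycles $r_1o_1^1o_1^2\dots r_mo_m^1o_m^2$. Such a cycle is consistent if and only if no two $o_j$ are complementary.}
\begin{proof}
These cycles are induced and have length $3m\ge6$. Conversely, let $Q$ be an induced cycle of length at least five. It has at most two vertices in any clique. If $Q$ avoided all $r_j$, it would lie within some $L_j^1\cup L_j^2$ and have at most four vertices. So $Q$ contains some $r_j$.

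The neighbors of $r_j$ form the cliques $L_{j-1}^2$ and $L_j^1$. Exactly two of them are on $Q$, and these two are non-adjacent. So $Q$ has exactly one vertex $o^1$ in $L_j^1$. Following $Q$ from $r_j$ through $o^1$, the next vertex must be $o^2$. Suppose that the vertex after $o^2$ is in $L_j^2$. The one after that is then a second vertex of $L_j^1$ or a third vertex of the clique $L_j^2\cup\{r_{j+1}\}$, and both are impossible. So $Q$ continues from $o^2$ to $r_{j+1}$. Repeating the argument gives the stated form.

Finally, $Q$ contains both vertices of each chosen occurrence. Two occurrences have vertices in a common class exactly when they are complementary.\qed
\end{proof}

\subsection{Proof of Theorem~\ref{thm:up}}
\restate{Theorem~\ref{thm:up}}{\UP-deducibility is coNP-complete, even for satisfiable conjunctions with length at most four and at most three occurrences per variable.}
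\begin{proof}
Let $\phi=\Phi_4(E_\psi)$. If $\psi$ is unsatisfiable, then by Lemmas~\ref{lem:holes} and~\ref{lem:graph} all holes have at most four elements. Their clauses are in $\phi$, so $\phi$ is \UP-deducible by Lemma~\ref{lem:enough}. If $\psi$ is satisfiable, there is a hole with $3m$ elements. Its clause is implied by $\phi$ but does not occur in $\phi$. By Lemma~\ref{lem:needed}, $\phi$ is not \UP-deducible.

To bound the occurrences, replace the $d$ occurrences of each variable $x$ by copies $x^1,\dots,x^d$, and add $x^i\oplus x^{i+1}\equiv0$ for all $i<d$. In the resulting conjunction $\phi'$, each variable occurs at most three times. The models of $\phi'$ are those of $\phi$ with all values copied. A stable set of $\phi'$ contains all copies of a variable or none, so the stable sets of $\phi'$ and $\phi$ correspond in the same way. Under corresponding consistent assumptions, both the implied and the \UP-derivable literals therefore correspond. Hence $\phi'$ is \UP-deducible if and only if $\phi$ is.\qed
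\end{proof}

\subsection{Proof of Theorem~\ref{thm:two}}
\restate{Theorem~\ref{thm:two}}{A satisfiable $\phi$ with at most two occurrences per variable is \UP-deducible if and only if no component of $H_\phi$ has two vertex-disjoint cycles. With at most two occurrences per variable, \UP-deducibility is in P.}
\begin{proof}
Let $H$ be $H_\phi$ without the loop. The differences of two models of $\phi$ are exactly the edge sets with even degree at all xor-clauses. These sets also have even degree at $\infty$, so they are the edge-disjoint unions of cycles of $H$. Thus consistent assumptions on a set $X$ determine a variable outside $X$ exactly when it is a bridge of $H-X$. Also, $X$ is stable exactly when no vertex other than $\infty$ has degree one in $H-X$. So $\phi$ fails to be \UP-deducible if and only if some edge set $Y$ of $H$ has a bridge, while no vertex other than $\infty$ has degree one in $Y$.

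Given such a $Y$, delete the bridge and consider the two components at its ends. If one of them is a tree, it contains a vertex of degree one in $Y$, which must be $\infty$. So each contains a cycle or $\infty$, and a component of $H_\phi$ has two disjoint cycles. Conversely, join two such cycles by a shortest path. The edges of the cycles and the path, without the loop, form a suitable $Y$.

Whether a graph has two vertex-disjoint cycles can be decided in polynomial time \cite{Bod}; loops and parallel edges are first removed by subdivision. Satisfiability of $\phi$ is tested by Gaussian elimination. An unsatisfiable $\phi$ is \UP-deducible exactly when \UP{} derives $\bot$ from $\phi$ alone.\qed
\end{proof}

\subsection{Proof of Theorem~\ref{thm:gap}}
\restate{Theorem~\ref{thm:gap}}{It is NP-hard to distinguish \UP-deducible conjunctions from those whose completions all have at least $2^{\gamma n^{1/6}}$ xor-clauses. Unless P${}={}$NP, a smallest completion cannot be computed in time polynomial in input and output.}
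\begin{proof}
Let $\psi$ have $m$ clauses. Obtain $\psi'$ by adding $m$ clauses, each with two fresh variables, and let $\phi=\Phi_4(E_{\psi'})$. The graph $G_{\psi'}$ has $O(m)$ vertices, so $n=O(m^6)$.

If $\psi$ is unsatisfiable, then $\phi$ is \UP-deducible as before. If $\psi$ is satisfiable, the choices in the new clauses give at least $2^m$ consistent induced cycles of length $6m$. By Lemmas~\ref{lem:holes} and~\ref{lem:needed}, every completion contains the clauses of the corresponding $2^m$ holes. For a suitable $\gamma$ we have $2^m\ge2^{\gamma n^{1/6}}$.

Now suppose that an algorithm finds a smallest completion in time polynomial in input and output. If $\psi$ is unsatisfiable, then $\phi$ is its own completion. The algorithm then stops within a fixed polynomial bound and outputs no more xor-clauses than $\phi$ has. If $\psi$ is satisfiable and $m$ is large, this cannot happen, since $\phi$ has fewer than $2^m$ xor-clauses. Running the algorithm up to that bound thus decides $\psi$.\qed
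\end{proof}

\subsection{Proof of Theorem~\ref{thm:look}}
\restate{Theorem~\ref{thm:look}}{For fixed $k\ge1$, it is NP-hard to distinguish \UP-deducible conjunctions from those that are not $\UP_k$-deducible, even with length at most $3k+3$.}
\begin{proof}
We may assume that $m\ge k+2$ and that the first clause of $\psi$ is a single fresh literal, with occurrence $o$. Let $E=E_\psi$, and let $q\in E$ be the vector $\bar a+\bar b$, where $a=r_1$ and $b=o^1$. By Lemmas~\ref{lem:holes} and~\ref{lem:graph}, every hole of $E$ with more than four elements contains $q$ and has $3m$ elements.

Take the quotient of $U^{k+1}$ by the subspace spanned by $(q,\dots,q)$. For $e\in E\setminus\{q\}$ and $0\le i\le k$, let $e^{(i)}$ be the image of the vector with $e$ in position $i$ and zeros elsewhere. As $k\ge1$ and $q$ is omitted, these images are distinct and nonzero. Let $E^*$ be the set of all of them, and let $\phi=\Phi_{3k+3}(E^*)$. For $D\subseteq E^*$, define its \emph{parts} by $D_i=\{e\mid e^{(i)}\in D\}$. Then $D$ is null exactly when all its parts sum to $0$ or all its parts sum to $q$.

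\smallskip\noindent\emph{Case I: $\psi$ is unsatisfiable.}
All holes of $E$ have at most four elements. By Lemma~\ref{lem:enough}, it suffices to show that each hole $D$ of $E^*$ has at most $3k+3$ elements. Since $D$ has no chord, every vector of $E\setminus\{q\}$ in $\spn D_i$ belongs to $D_i$.

Suppose first that all parts sum to $q$. Each $D_i$ is independent by the minimality of $D$. So $D_i\cup\{q\}$ is a hole of $E$, which gives $|D_i|\le3$ and $|D|\le3k+3$.

Suppose next that all parts sum to $0$. By minimality only one part $C$ is nonempty. It is a circuit of $E$ whose only possible chord is $q$. If $q$ is not a chord, then $|C|\le4$. Otherwise split $C$ into $C_1$ and $C_2$, both summing to $q$. A chord of $C_1\cup\{q\}$ would be an element $c\in C_2$. But $C_1\cup\{c\}$ is a proper subset of $C$, so $c\notin\spn C_1$. Thus $C_1\cup\{q\}$ is a hole of $E$, and by symmetry so is $C_2\cup\{q\}$. Hence $|C|\le6\le3k+3$.

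\smallskip\noindent\emph{Case II: $\psi$ is satisfiable.}
Take a hole $R\cup\{q\}$ of $E$ with $|R|=3m-1>3k+3$. The set $R$ is independent, sums to $q$, and spans no other vector of $E\setminus\{q\}$. Let $A$ assign values to all $e^{(i)}$ with $e\in R$ and $0\le i\le k$, with an odd number of ones in total.

Put $d=u_0+\bar a$ and $d'=u_0+\bar b$. In copy $i$, the clauses of the triples~\eqref{eq:fan} along $R$ imply that the variables of $R$ have the same sum as those of $d$ and $d'$. The set of all $d^{(i)}$ and $d'^{(i)}$ is null and has $2k+2$ elements, so $\phi$ implies its clause. Hence $\phi\land A$ is unsatisfiable. We show that $\UP_k$ does not refute it.

Call a partial assignment \emph{$j$-safe} if it extends $A$ and has the following form. In at least $j$ \emph{untouched} copies it assigns exactly the variables of $R$. In each other copy it is total and is given by a linear functional on $U$. Thus $A$ is $(k+1)$-safe.

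Under a $1$-safe assignment, every xor-clause of $\phi$ is satisfied or has at least two unassigned variables. To see this, let $D$ be a circuit with $|D|\le3k+3$ and at most one unassigned variable, and let copy $i$ be untouched. The sum of $D_i$ lies in $\spn R$, so $D_i$ cannot have exactly one element outside $R$. Hence $D_i\subseteq R$. As $R$ is independent, $D_i$ is either empty or all of $R$, and $R$ is too large. So $D_i$ is empty for every untouched copy. All parts of $D$ then sum to $0$, and the functionals in the other copies satisfy the clause of $D$.

We now prove by induction on $j$ that $\UP_j$ does not refute $\phi\land B$ when $B$ is contained in a $(j+1)$-safe assignment $\alpha$. For $j=0$, the preceding paragraph shows that \UP{} derives only literals of $\alpha$, and never $\bot$.

For the step from $j$ to $j+1$, let $\alpha$ be $(j+2)$-safe, and let $l_1,\dots,l_s$ be the literals added by $\UP_{j+1}$. Suppose that $l_t$ is the first of them not in $\alpha$. If $\neg l_t\in\alpha$, put $\alpha'=\alpha$. Otherwise $l_t$ is a literal on some $e^{(i)}$, where copy $i$ is untouched and $e\notin R$. The set $R\cup\{e\}$ is independent, so some functional agrees with $\alpha$ on $R$ and with $\neg l_t$ on $e$. Let $\alpha'$ extend $\alpha$ by this functional in copy $i$. In both cases $\alpha'$ is $(j+1)$-safe and contains $B,l_1,\dots,l_{t-1},\neg l_t$. By the induction hypothesis, $\UP_j$ does not refute these assumptions, a contradiction. So all $l_t$ lie in $\alpha$, and by the base case the final use of \UP{} does not derive $\bot$.

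Taking $j=k$ and $B=\alpha=A$ shows that $\phi$ is not $\UP_k$-deducible.\qed
\end{proof}

\subsection{Proof of Lemma~\ref{lem:hub}}
\restate{Lemma~\ref{lem:hub}}{(a) If all induced cycles of length at least four have hubs, then $\Delta(\Gamma)$ is \Subst-deducible. (b) If one of them has no hub and its clause is implied, then $\Delta(\Gamma)$ is not \Subst-deducible.}
\begin{proof}
Let $C=v_1\dots v_\ell$ be an induced cycle with $\ell\ge4$. Let $c$ be the edge $v_\ell v_1$, and let $K$ be the set of its other edges.

(a) We check the hypothesis of Lemma~\ref{lem:enough}. It is clear for triangles. Let $z$ be a hub of $C$, and suppose that the edges of $K$ have values. The triangle $zv_iv_{i+1}$ yields $x_{zv_i}\oplus x_{zv_{i+1}}\equiv p_i$ for each $i<\ell$. Substitute these in turn into $x_c\oplus x_{zv_1}\oplus x_{zv_\ell}\equiv0$. In the last step $x_{zv_\ell}$ cancels, and a literal on $x_c$ remains.

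(b) Suppose that $C$ has no hub, and assume the value $0$ for all edges of $K$. These assumptions are consistent and imply $x_c\equiv0$.

As $C$ is induced and $\ell\ge4$, a triangle with an edge in $K$ has the form $zv_iv_{i+1}$ with $z$ outside $C$ and $i<\ell$. Let $\sim$ be the smallest equivalence relation on the edges outside $K$ with $zv_i\sim zv_{i+1}$ for all these triangles. Two distinct equivalent edges then have the form $zv_i$ and $zv_j$, where $i<j$ and $z$ is adjacent to all of $v_i,\dots,v_j$. If they lie in a triangle, its third edge $v_iv_j$ is an edge of $C$. It is not $c$, since $z$ would then be a hub. So a triangle with no edge in $K$ has three pairwise inequivalent edges.

Define the \emph{trace} of an xor-clause as the set of $\sim$-classes that contain an odd number of its variables, ignoring the variables of $K$. The assumptions and the triangles with an edge in $K$ have empty trace. All other triangles have a trace of size three.

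We claim that every derivable xor-clause has a trace of size zero or three. A rule of \Subst{} either leaves an xor-clause $D$ unchanged or adds to it a derivable xor-clause $D'$ of length at most two. The trace of $D'$ has size at most two, so by induction it is empty. The conclusion thus has the same trace as $D$, which proves the claim. A literal on $x_c$ has a trace of size one, so it is not derivable.\qed
\end{proof}

\subsection{Proof of Theorem~\ref{thm:subst}}
\restate{Theorem~\ref{thm:subst}}{\Subst-deducibility is coNP-complete, even for satisfiable conjunctions in 3-xor normal form.}
\begin{proof}
We show that $\Delta(\Gamma_\psi)$ is \Subst-deducible if and only if $\psi$ is unsatisfiable. Let $Q$ be an induced cycle of $\Gamma_\psi$ of length at least four.

Suppose that $Q$ misses some $r_j$. Every vertex of $Q$ has a non-neighbor on $Q$, and $r_j$ is the only non-neighbor of $h_j$. So $h_j$ is not on $Q$, and it is a hub of $Q$.

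Suppose instead that $Q$ contains all $r_j$. Each $h_i$ has $m-1\ge3$ neighbors among them, so no $h_i$ is on $Q$. The two neighbors of $r_j$ on $Q$ are non-adjacent and lie in the cliques $L_{j-1}$ and $L_j$. So $Q$ has exactly one vertex $o_j$ in each $L_j$, and $Q=r_1o_1r_2o_2\dots r_mo_m$. As $Q$ is induced, no two $o_j$ are complementary, and $\psi$ is satisfiable.

If $\psi$ is unsatisfiable, every such $Q$ therefore has a hub, and Lemma~\ref{lem:hub}(a) applies.

If $\psi$ is satisfiable, choose a true literal occurrence $o_j$ in each clause. Then $Q=r_1o_1\dots r_mo_m$ is an induced cycle. It has no hub, because $h_j$ is not adjacent to $r_j$ and each occurrence is adjacent to only two of the $r_j$. To see that its clause is implied, split $Q$ into the path $Q_1=o_mr_1o_1$ and the remaining path $Q_2$. Take the triangles formed by $h_2$ with the edges of $Q_1$, those formed by $h_1$ with the edges of $Q_2$, and the triangles $h_1h_2o_1$ and $h_1h_2o_m$. Each edge of $Q$ occurs in exactly one of them, and each other edge occurs in zero or two. So their clauses sum to the clause of $Q$, and Lemma~\ref{lem:hub}(b) applies.\qed
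\end{proof}

\end{document}
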